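\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{assump}{Assumption}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\RE}{\operatorname{Re}}

\begin{document}

\title{Propagation without a speed in FitzHugh--Nagumo systems with periodic coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We show that the FitzHugh--Nagumo equations on the line, with the usual cubic nonlinearity and smooth periodic coefficients, need not have an asymptotic spreading speed. For an open set of initial data, including compactly supported ones, the position $X(t)$ of the excitation front satisfies $\liminf X(t)/t=0<\limsup X(t)/t$. In another fixed periodic medium, it is undecidable whether the response to a stimulus stays confined. Both results follow from a simulation theorem. A two-scale limit splits the inhibitor into finitely many components, and we tune the resulting guiding system so that it runs a given cellular automaton for all times.
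\end{abstract}

\section{Introduction}

The FitzHugh--Nagumo equations are the standard model of an excitable medium such as a nerve fibre. We consider them with an inhibitor whose rates vary in space,
\begin{equation}\label{FHN}\tag{FHN}
u_t=u_{xx}+f(u)-v,\qquad v_t=\beta(x)u-b(x)v,\qquad x\in\rr .
\end{equation}
Here $f(u)=u(1-u)(u-a)$ with $a\in(0,1)$, the coefficients $\beta$ and $b$ are smooth and have a common period, and $b\ge1$. For initial data in $\mathrm C_0(\rr)^2$ and a small level $\vartheta>0$, the number
\[
X_\vartheta(t):=\sup\{x \,|\, |u(x,t')|\ge\vartheta \text{ for some } t'\in[0,t]\}
\]
records how far the excitation has travelled. The first question of any theory of propagation is whether $X_\vartheta(t)/t$ has a limit.

For scalar equations and cooperative systems, spreading speeds exist under broad assumptions, in homogeneous media \cite{AW78} as well as in periodic ones \cite{GF79,Wei02,LZ10,DGM14}; see \cite{Xin00} for a review. Without a comparison principle, the known results rely on a gradient structure \cite{Ris08} or on a leading edge of KPP type \cite{Gir18,DGM19}. The known scalar examples without a speed need a non-periodic medium \cite{GGN12} or specially prepared tails of the initial data \cite{HN12}. For excitable systems in heterogeneous media, there are results on particular waves in rapidly varying media \cite{MSU07,GR17} and on propagation failure \cite{CP26}. Chaotic front motion is studied in \cite{CHR24} for systems with several inhibitors. To our knowledge, it has remained open whether localized solutions of a two-component excitable system in a periodic medium always have a spreading speed.

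We answer this question in the negative. For every $a$, there are coefficients for which the rest state of \eqref{FHN} attracts all small data, while an open set of initial data satisfies
\begin{equation}\label{eq:nospeed}
\liminf_{t\to\infty}\frac{X_\vartheta(t)}t=0<\limsup_{t\to\infty}\frac{X_\vartheta(t)}t
\qquad\text{for all small }\vartheta>0 .
\end{equation}
More generally, $X_\vartheta$ can follow the growth of any one-dimensional cellular automaton (Theorem \ref{thm:main}). Hence the excitation can also spread like $\sqrt t$ or $\log t$, and no algorithm decides propagation failure. The coefficients change sign in the sense that $\beta$ takes both positive and negative values. The solutions have small amplitude, and the coefficients are not explicit. We make no claim about $\beta\ge0$ or about constant coefficients.

Our starting point is an idea of Gurevich and Reichelt \cite{GR17}. If the inhibitor lives on a microscopic scale and the coupling coefficient is a finite sum of eigenfunctions of its cell operator, then the activator is governed by a \emph{guiding system} with finitely many inhibitors. They use this to lift known pulses to the two-scale system. We use it in the opposite direction: we first design a guiding system and then read off the microstructure. In this way the single inhibitor acts as a bank of resonators. Their amplitudes obey a lattice system of Lotka--Volterra type with an arbitrary interaction matrix, and in this lattice we build the automaton.

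Several other ingredients have a history. Prescribed finite-dimensional dynamics were realized in parabolic equations in \cite{Pol95,Vak18} and in delay equations in \cite{FM95}. Space-time chaos in a forced equation was constructed in \cite{MZ09}. Computation by continuous systems goes back to \cite{Omo84,Moo90}; see \cite{CMPP21} for fluids. One-way couplings produced by two interfering paths are familiar in optics \cite{MC15}. Switching sequences in Lotka--Volterra networks appear in \cite{AZR04,AP13}, and the time stamps that synchronize our automaton are due to Nakamura \cite{Nak74}.

\emph{The text is organized in three parts.} Section \ref{sec:justify} derives the guiding system and the lattice system, with errors that are uniform in time. Section \ref{sec:automata} constructs the automaton and proves that it tolerates these errors. Section \ref{sec:main} contains the main theorem and three examples.

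\section{Justification of the guiding system}\label{sec:justify}

We work with bounded functions on $\rr\times(-\infty,T]$ and write $\|\cdot\|$ for the supremum norm. No constant depends on $T$. Set
\[
N(u):=f(u)+au=(1+a)u^2-u^3,\qquad \cG:=(\partial_t-\partial_x^2+a)^{-1},
\]
and $\cV u:=\beta\int_0^\infty e^{-bt'}u(\cdot,t-t')\dd t'$. We study the equation
\begin{equation}\label{eq:int}
u=\cG[N(u)-\cV u]+\Psi+p .
\end{equation}
For $\Psi=p=0$ this is \eqref{FHN}, with $v=\cV u$. The smooth function $\Psi$ represents a stimulus $J=\cG^{-1}\Psi$ added to the $u$-equation. The bounded function $p$ will account for perturbations of the data.

Let $L:=a^{-1/2}$ and $x_j:=jL$. Put $\varphi_\xi(x):=e^{-\sqrt a|x-\xi|}$ and $\varphi_j:=\varphi_{x_j}$. For a function $F(t)$, let $\cG_\xi F:=\cG[2\sqrt a\,\delta_\xi F]$, where $\delta_\xi$ is the Dirac mass.

\subsection{The two-scale limit}

\begin{lemma}\label{lem:twoscale}
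Let $k_j\in\mathrm L^1(0,\infty)$ be real kernels with $k_{j+D}=k_j$, and let $\theta_1>0$. Then there are smooth $DL$-periodic coefficients $\beta$ and $b\ge1$ and a constant $C$ such that every solution of \eqref{eq:int} with $\|u\|\le1$ satisfies
\[
\Big\|u-\cG N(u)-\sum_j\cG_{x_j}[k_j*u(x_j,\cdot)]-\Psi\Big\|\le\theta_1(\|u\|+\|\Psi_x\|)+C\|p\| .
\]
\end{lemma}

\begin{proof}
By the Weierstrass theorem in the variable $e^{-t}$, finite sums $\sum_{m\ge1}c_{jm}e^{-mt}$ are dense in $\mathrm L^1(0,\infty)$. By \eqref{eq:A1}, we may assume that the $k_j$ are such sums. Choose functions $\psi_m\in\mathrm C_c^\infty(0,1)$ with disjoint supports and integral one. Choose a smooth $b_0\ge1$ that equals $m$ on the support of $\psi_m$ and equals $1$ outside $(0,1)$. The $\psi_m$ are eigenfunctions of the cell operator $V\mapsto b_0V$. For $x=x_j+\eps y$ with $y\in[0,1]$, put
\[
b(x):=b_0(y),\qquad \beta(x):=-\frac{2\sqrt a}{\eps}\sum_mc_{jm}\psi_m(y).
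\]
Elsewhere put $b=1$ and $\beta=0$. Then
\[
-\cG\cV u=\sum_{j,m}c_{jm}\int_0^1\psi_m(y)\,\cG_{x_j+\eps y}\big[e^{-mt}*u(x_j+\eps y,\cdot)\big]\dd y .
\]
By \eqref{eq:A1} and \eqref{eq:int}, we have $\|(u-p)_x\|\le C\|u\|+\|\Psi_x\|$ with $C$ independent of $\eps$. Replacing $x_j+\eps y$ by $x_j$ in both places therefore costs at most $C\eps(\|u\|+\|\Psi_x\|)+C\|p\|$. We take $\eps$ small.
\end{proof}

Thus $u$ solves, up to a small residual, the guiding system
\begin{equation}\tag{GS}
U_t=U_{xx}+f(U)+2\sqrt a\sum_{j,m}c_{jm}V_{jm}\,\delta_{x_j},\qquad V_{jm}'=-mV_{jm}+U(x_j,t),
\end{equation}
and the numbers $c_{jm}$ are at our disposal.

\subsection{The lattice system}

Our target has finitely many \emph{species} in each \emph{cell} $j\in\mathbb Z$. A species $n$ has an amplitude $z_n\in\mathbb C$, an intensity $I_n=|z_n|^2$, and a growth rate
\[
g_n=\gamma_n+\sum_lA_{nl}I_l .
\]
Two different species are \emph{linked} if $A_{nl}\ne0$ or $A_{ln}\ne0$.

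\begin{assump}\label{ass}
The real numbers $\gamma_n$ and $A_{nl}$ are invariant under shifts of the cells, and $\gamma_n<0$. Linked species lie in the same or in adjacent cells. Some species are called \emph{gates}. A gate $n$ in cell $j$ has two \emph{parents} $n',n''$ in cell $j-d$, assigned in a shift-invariant way. They are distinct, are not gates, and are not linked to each other. Different gates have no common parent.
\end{assump}

The integers $2\le d\le D$ will be chosen below. We write $n\pm D$ for the copies of $n$ in the cells $j\pm D$. With a small \emph{seed} strength $\sigma>0$, the lattice system reads
\begin{equation}\label{LS}\tag{LS}
\dot z_n=g_nz_n+S_n(z),\qquad
S_n(z):=\ii\sigma^2(z_{n-D}+z_{n+D})+
\begin{cases}\ii\sigma z_{n'}z_{n''}&\text{for gates,}\\0&\text{otherwise.}\end{cases}
\end{equation}

We assign a frequency to every species. The non-gates get frequencies $\omega_n\in[1,2]$ that are $D$-periodic in $j$ and rationally independent within one period. A gate gets $\omega_n:=\omega_{n'}+\omega_{n''}$.

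We also introduce \emph{helpers}. For each linked pair, listed as $(k,l)$ in a shift-invariant way, we place two helpers with frequencies $\omega_k\pm\omega_l$ in the cell of $k$. For each species $k$, we place one helper with frequency $2\omega_k$ in its cell. Species and helpers together are called \emph{modes}, and $j(n)$ is the cell of the mode $n$.

The overlap integrals
\[
c(j,k,l):=\frac{1+a}{2\sqrt a}\int_\rr\varphi_j\varphi_k\varphi_l\dd x
\]
are positive, symmetric, and at most $Ce^{-\operatorname{diam}\{j,k,l\}}$. Given small $\varrho,\delta>0$, we set
\begin{equation}\label{eq:param}
s:=\frac{2c(0,0,d)}{\sigma\varrho},\qquad \eta:=\frac{e^{-D}}{s\sigma^2},\qquad \nu:=\eta^2,\qquad\tau:=\delta\eta t .
\end{equation}
Every mode has a scale $\varrho_n$ and an imaginary gain $r_n$. For species, $r_n:=\ii/s$, and $\varrho_n:=\varrho$ for gates and $\varrho_n:=1$ otherwise. For helpers, $\varrho_n:=s$, $\gamma_n:=-1/s$, and $r_n:=\ii q_n$ with real numbers $q_n$ fixed in Step 4 below. The kernels
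\[
h_n(t):=\delta r_n\,e^{(\ii\nu\omega_n+\delta\eta\gamma_n-\delta r_n)t},\qquad k_j:=\sum_{j(n)=j}2\RE h_n
\]
are integrable because $\gamma_n<0$. We take $\beta$ and $b$ from Lemma \ref{lem:twoscale} with $\theta_1=\eta^2$. The amplitudes of a solution $u$ are defined by
\begin{equation}\label{eq:amp}
W_n:=h_n*u(x_{j(n)},\cdot)=\eta\varrho_n\,z_n(\tau)\,e^{\ii\nu\omega_nt}.
\end{equation}
Finally, fix $\chi\in\mathrm C_c^\infty(-L,L)$ with $\chi(0)=1$. For smooth inputs $\iota_n(\tau)$, which vanish for helpers, we use the stimulus
\[
\Psi:=\eta^2\sum_{n\text{ species}}\chi(x-x_{j(n)})\,2\RE\big(r_n^{-1}\varrho_n\iota_n(\tau)e^{\ii\nu\omega_nt}\big).
\]

\begin{defin}
A solution of \eqref{eq:int} has \emph{size} $\mu\in(0,1]$ if $\|z_n\|\le3\mu$ for all species, $\|z_n\|\le M\mu$ for all helpers, $\|u\|\le M\eta\mu$, $\|\iota_n\|_{\mathrm C^1}\le M_0\mu$, and $\|p\|\le\eps_0\mu$.
\end{defin}

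\begin{theorem}\label{thm:justify}
Let Assumption \ref{ass} hold, and let $\sigma,\theta,M_0>0$. Then $\varrho,M,d,D,\delta,\eps_0$ can be chosen so that the following is true. For every solution of size $\mu$, there are functions $\hat z_n$ with
\[
|\hat z_n-z_n|\le\theta\mu,\qquad
\Big|\frac{\mathrm d\hat z_n}{\mathrm d\tau}-g_n(\hat z)\hat z_n-S_n(\hat z)-\iota_n\Big|\le\theta\mu
\]
for all species. Moreover, the bounds for $u$ and for the helpers hold with $M/2$ in place of $M$.
\end{theorem}

\begin{proof}
The parameters are chosen in the stated order. Note that $s\to0$ as $d\to\infty$ and that $\eta\to0$ as $D\to\infty$. The number of modes per cell does not depend on $d$ or $D$.

\emph{Step 1: expansion of the activator.} Let $F_j:=k_j*u(x_j,\cdot)=\sum_{j(n)=j}2\RE W_n$ and $U:=\sum_j\varphi_jF_j$. We have
\begin{equation}\label{eq:W}
W_n'=(\ii\nu\omega_n+\delta\eta\gamma_n)W_n+\delta r_n\big(u(x_{j(n)},t)-W_n\big).
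\end{equation}
Hence $F_j=O(\eta\mu)$ and, for small $\delta$, $F_j'=O(\nu\eta\mu)$, with constants independent of $D$. For small $\eps_0$, Lemma \ref{lem:twoscale} and \eqref{eq:A2} give
\[
u=U+\cG N(u)+\Psi+O(\eta^3\mu).
\]
In particular, $u=U+O(\eta^2\mu)$ and $N(u)=(1+a)U^2+O(\eta^3\mu)$. Using \eqref{eq:A2} once more, we obtain
\begin{equation}\label{eq:exp}
u(x_j,t)=\sum_ke^{-|j-k|}F_k+\sum_{k,l}c(j,k,l)F_kF_l+\Psi(x_j,t)+O(\eta^3\mu).
\end{equation}
If $sM\le1$ and $\eta$ is small, then also $\|u\|\le C\eta\mu$ with $C$ independent of $M$.

\emph{Step 2: averaging.} By \eqref{eq:amp} and \eqref{eq:W},
\[
\dot z_n=\gamma_nz_n+\frac{r_n}{\eta^2\varrho_n}e^{-\ii\nu\omega_nt}\big(u(x_{j(n)},t)-W_n\big).
\]
We insert \eqref{eq:exp}. The term $W_n$ cancels. Three kinds of terms contribute $o(1)\mu$ as $D\to\infty$:
\begin{itemize}
\item the remainder $O(\eta^3\mu)$;
\item the linear terms from copies of $n$ at distance $2D$ or more;
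\item the quadratic terms whose three cells have diameter larger than $D/10$.
\end{itemize}
For fixed $D$, the derivatives $\dot z_n$ are bounded uniformly in $\delta$. The remaining terms either carry no exponential factor, in which case we call them resonant, or a factor $e^{\ii\Omega\eta\tau/\delta}$ with $\Omega$ in a finite set of non-zero numbers. Lemma \ref{lem:avg} removes the latter at a cost $O(\delta)\mu$.

Step 3 shows that the only other modes with frequency $\pm\omega_n$ are the copies of $n$. Since $e^{-D}/\eta=s\sigma^2$, we arrive at
\begin{equation}\label{eq:avg}
\dot{\hat z}_n=\gamma_n\hat z_n+r_ns\sigma^2(\hat z_{n-D}+\hat z_{n+D})
+\frac{r_n}{\varrho_n}\sum c\,\varrho_k\varrho_l\,\hat z_k^\pm\hat z_l^\pm+\iota_n+o(1)\mu .
\end{equation}
Here $z^+=z$, $z^-=\bar z$, and $c=c(j(n),j(k),j(l))$. The sum runs over ordered pairs of signed modes with $\pm\omega_k\pm\omega_l=\omega_n$ and diameter at most $D/10$.

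\emph{Step 3: resonances.} The integer relations among the frequencies of the species in one period are generated by the relations $\omega_n-\omega_{n'}-\omega_{n''}=0$ for the gates. These involve disjoint triples. So the absolute values of the coefficients of any relation add up to a multiple of three. Consequently, a relation with two or four terms is trivial, and a relation with three terms is a gate relation.

No two members of a gate triple are linked. It follows that all mode frequencies are non-zero and that two of them agree up to sign only for copies. It also follows, for $D\gg d$, that the resonant triples in \eqref{eq:avg} with at least two species are exactly the gate triples and the triples that define the helpers.

\emph{Step 4: elimination of the helpers.} For a species $n$, the terms in \eqref{eq:avg} with two helpers are $O(s)\mu$. A gate triple contributes $\ii\sigma\hat z_{n'}\hat z_{n''}$ to the equation of the gate, by \eqref{eq:param}. It contributes $O(\sigma\varrho^2)\mu$ to the equations of the parents, with an absolute constant, and we fix $\varrho$ so that this is at most $\theta\mu/2$. In particular, $\dot{\hat z}_n=O(1)\mu$ for all species, uniformly in $s$.

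The helpers relax at the rate $1/s$. For the helpers $m_\pm$ of a linked pair $(k,l)$, this gives
\[
\hat z_{m_\pm}=2\ii q_{m_\pm}c\,\varrho_k\varrho_l\,\hat z_k\hat z_l^\pm+O(s)\mu .
\]
They enter the equation of $k$ through $2\ii c(\varrho_l/\varrho_k)(\hat z_{m_+}\hat z_l^-+\hat z_{m_-}\hat z_l)$, and that of $l$ through $2\ii c(\varrho_k/\varrho_l)(\hat z_{m_+}\hat z_k^-+\hat z_{m_-}^-\hat z_k)$. Up to $O(s)\mu$, these terms equal
\[
-4c^2\varrho_l^2(q_{m_+}+q_{m_-})\,|\hat z_l|^2\hat z_k
\qquad\text{and}\qquad
-4c^2\varrho_k^2(q_{m_+}-q_{m_-})\,|\hat z_k|^2\hat z_l .
\]
We choose $q_{m_\pm}$ so that the two coefficients are $A_{kl}$ and $A_{lk}$. Likewise, the helper $m$ with frequency $2\omega_k$ contributes $-2c^2\varrho_k^2q_m|\hat z_k|^2\hat z_k$, and we match this with $A_{kk}$.

The numbers $q_m$ depend only on $A$ and $\varrho$. Hence, for small $s$, the helpers are bounded by $C\mu$ with $C$ independent of $M$. We fix $M$ larger than twice this constant and twice the one from Step 1. Then we take $d$ large, $D$ large, and $\delta$ and $\eps_0$ small.
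\end{proof}

\section{Automata in the lattice system}\label{sec:automata}

\begin{defin}
A \emph{growing automaton} consists of a finite set $\Sigma\ni0$, a subset $\Sigma_+$, and a map $\Phi:(\Sigma\cup\{\#\})\times\Sigma\times(\Sigma\cup\{\bot\})\to\Sigma$. One step replaces a word $(c_0,\dots,c_e)$ by the word with letters $c_j'=\Phi(c_{j-1},c_j,c_{j+1})$, where $c_{-1}=\#$ and $c_{e+1}=\bot$. If $c_e'\in\Sigma_+$, the letter $0$ is then appended. We denote by $e(k)$ the last index of the word after $k$ steps.
\end{defin}

\subsection{Construction of the network}

A \emph{record} is a tuple $R=(c^-,c,k,\ell)$ with $c^-,c\in\Sigma$, a time stamp $k\in\mathbb Z/3$, and a flag $\ell\in\{\text{inner},\text{last}\}$. It \emph{shows} $c$ at time $k$ and $c^-$ at time $k-1$. Each cell contains the following gates:
\begin{itemize}
\item a \emph{record gate} $[R]$ for every record;
\item an \emph{update gate} $[R,l,r]$ for all $R$, $l\in\Sigma\cup\{\#\}$, and $r\in\Sigma\cup\{\bot\}$, where $r=\bot$ exactly if $R$ is last;
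\item a \emph{request gate} and an \emph{exit gate} for every inner record;
\item a \emph{wall gate}, which shows $\#$ at all times.
\end{itemize}
All gates except the wall show what their record shows. We write $B_k:=[(0,0,k,\text{last})]$.

The \emph{successors} of $[R]$ are the gates $[R,l,r]$. With $c':=\Phi(l,c,r)$, the successor of $[R,l,r]$ is $[(c,c',k+1,\ell)]$. There is one exception. If $R$ is last and $c'\in\Sigma_+$, then $[R,l,r]$ is followed by the request, exit, and record gates of $(c,c',k+1,\text{inner})$, in this order. Because of the time stamps, every cycle of successors has length at least six.

A gate $n$ in cell $j$ is \emph{inhibited} by
\begin{enumerate}
\item[(a)] every other gate of cell $j$ of which $n$ is not a successor;
\item[(b)] if $n=[R,l,r]$ has stamp $k$, every gate of cell $j-1$ that does not show $l$ at time $k$ and, if $r\ne\bot$, every gate of cell $j+1$ that does not show $r$ at time $k$;
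\item[(c)] every request or exit gate of cell $j-1$, unless its stamp is $k$ and $n=B_k$.
\end{enumerate}

Let $m\ge2$ be the number of gates per cell. The non-gates of cell $j$ are $P_j$, $Q_j$, $C_{j,1},\dots,C_{j,2m}$, $K_j$, and $K_j^*$. They supply the gates and wake up the next cell. The parents of the $i$-th gate are $C_{j-d,i}$ and $C_{j-d,m+i}$. We denote intensities by the names of the species and put $E_j:=2P_j-Q_j$ and $C_{j,0}:=Q_j$. The growth rates are
\begin{equation}\label{eq:rates}
\begin{aligned}
g_{P_j}&=-2+3(K_{j-1}+K_j^*)-P_j, & g_{K_j}&=-2+3E_j-K_j-6H_j,\\
g_{Q_j}&=-8+6(K_{j-1}+K_j^*)+6P_j-4Q_j, & g_{K_j^*}&=-2+3E_j-K_j^*-6K_{j-1},\\
g_{C_{j,i}}&=-2+3C_{j,i-1}-C_{j,i}, & g_n&=-2+3Y_n-I_n-3\textstyle\sum_{l\text{ inhibits }n}I_l .
\end{aligned}
\end{equation}
In the last formula, $n$ is a gate of cell $j$. Its drive is $Y_n:=C_{j,2m}$, except that an exit gate with stamp $k$ is driven by the gate $B_k$ of cell $j+1$. The term $H_j$ is the total intensity of the gates of cell $j$ whose record is last and of the request gates of cell $j-1$. Assumption \ref{ass} holds.

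Let $\cA$ be a set of species, called \emph{active}. We write $g_n(\cA)$ for the rate when the active species have intensity $1$ and all others have intensity $0$. An inactive species is \emph{pending} if $g_n(\cA)>0$ and \emph{blocked} if $g_n(\cA)\le-2$. When a pending species \emph{fires}, it becomes active. If it is the successor of an active gate, that gate becomes inactive.

An initial word $(c_0,\dots,c_e)$ determines the set $\cA_0$, which consists of
\begin{itemize}
\item all $P_j,Q_j,C_{j,i}$ with $-D\le j\le e$, all $K_j$ with $-D\le j<e$, and $K^*_{-D}$;
\item the wall gates of the cells $-D\le j<0$;
\item the gates $[(0,c_j,0,\ell)]$ for $0\le j\le e$, where $\ell=\text{last}$ only for $j=e$.
\end{itemize}

\begin{lemma}\label{lem:bool}
Let pending species fire in any order, starting from $\cA_0$.

(i) Active species have $g_n(\cA)=0$. Inactive species are blocked, or pending with $g_n(\cA)\ge1$.

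(ii) While $n$ is pending or active, no other species occurring in $g_n$ changes its status, except for a successor of $n$.

(iii) Each cell computes the letters of the automaton correctly. If all cells have completed step $k$, then each cell completes step $k+1$ by a chain of at most $2m+8$ firings, each pending as soon as the previous one has occurred.
\end{lemma}

\begin{proof}
We argue by induction on the number of firings. The invariant is that the cells in use form an interval, each of them has exactly one active gate (except for a cell being woken up), and the step numbers of neighbours differ by at most one.

Suppose that $[R]$ is active in cell $j$ at step $k$. By (a), only its update gates can be pending. A neighbour at step $k-1$ shows nothing at time $k$, whereas a neighbour at step $k$ or $k+1$ shows its correct letter. So, by (b), exactly the correct update gate becomes pending once the neighbours have reached step $k$. They cannot start step $k+2$ before cell $j$ shows a letter at time $k+1$. Hence this update gate is not inhibited until its successor fires, and this successor is the only pending gate of the cell after the update gate has fired.

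Now suppose that a request gate with stamp $k$ fires in the last cell $j$. Then $H_j$ drops to zero, and it stays zero. By \eqref{eq:rates}, the species
\[
K_j,\quad P_{j+1},\quad Q_{j+1},\quad C_{j+1,1},\ \dots,\ C_{j+1,2m},\quad B_k\text{ in cell }j+1
\]
become pending one after the other. The other gates of cell $j+1$ are blocked by (c). Since $E_{j+1}\le2$, the species $K^*_{j+1}$ is blocked by $K_j$. The species $K_{j+1}$ is blocked first by the request gate and then by the last record of cell $j+1$. Next the exit gate fires in cell $j$, and then the record gate. By (c), the gate $B_k$ stays active until then.

In the cells that are not in use, all rates are at most $-2$, except for that of $P_{j+1}$ in the situation just described. The values of the rates in all these cases follow from \eqref{eq:rates}.
\end{proof}

\subsection{Stability of the computation}

Let $z^0_n:=\ii$ for the gates in $\cA_0$, $z_n^0:=1$ for the other members of $\cA_0$, and $z_n^0:=0$ otherwise.

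\begin{theorem}\label{thm:lattice}
Given a growing automaton, there are $c,\alpha,\sigma>0$, independent of $d$, $D$, and the initial word, with $\alpha$ and $\sigma$ as small as we wish, such that the following is true. Let $z$ solve \eqref{LS} on $[1,T]$ up to an error of at most $\sigma^3$ in each equation, and let $|z_n(1)-z_n^0|\le\sigma^3$. Then $|z_n|\le2$, and there is a non-decreasing function $j_*(\tau)$ with
\[
e(\lfloor c(\tau-1)\rfloor)\le j_*(\tau)\le e(\lfloor\tau\rfloor).
\]
Moreover, $P_j\ge1/2$ for $-D\le j<j_*(\tau)$, and $I_n\le\alpha$ in all cells $j>j_*(\tau)$.
\end{theorem}

\begin{proof}
We choose, in this order, $\alpha$ small, $T_0$ large, $T_1\ge2T_0$ large, and $\sigma$ small. We attach to $z$ an active set $\cA(\tau)$ with $\cA(1)=\cA_0$. A species is \emph{settled} if its status has not changed during the last $T_0$ units of time. Initially all species are settled. A settled inactive species fires when its intensity reaches $\alpha$. We claim:
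\begin{itemize}
\item[(A)] \emph{A species fires only after it has been pending for a time $T_1$.}
\end{itemize}
As long as (A) holds, Lemma \ref{lem:bool} applies and the firing times are locally finite. Steps 1 and 2 assume (A) up to some time and show that it cannot fail next.

\emph{Step 1: active species.} By (A) and Lemma \ref{lem:bool}(ii), the other species in $g_n$ are settled from the firing of $n$ until that of a successor. During this time,
\[
\dot I_n=2|A_{nn}|\,I_n(1+\rho-I_n)+O(\sigma).
\]
Here $\rho$ is a linear combination of inactive intensities, which are at most $\alpha$, and of the deviations from $1$ of active ones. For $K_j$ and $K_j^*$, the latter enter only through $E_j-1$. If $\rho$ is small, then $|I_n-1|\le\sup|\rho|+\alpha$ from time $T_0/2$ after the firing onwards.

Assume that $|E_j-1|\le\alpha$ holds from time $2T_0$ after the firing of $Q_j$, or from the start if $Q_j\in\cA_0$. We go through the species in the order $K$ and $K^*$, $P$, $Q$, $C_1,\dots,C_{2m}$, gates other than exit gates, exit gates. This gives a constant $C_1$ with
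\[
|I_n-1|\le C_1\alpha\ \text{ for settled active species},\qquad I_n\le1+C_1\alpha\ \text{ for all species}.
\]
The coefficients in \eqref{eq:rates} are chosen so that $4g_{P_j}-2g_{Q_j}=-8(E_j-1)$ identically. Once $P_j$ and $Q_j$ are settled, we therefore have
\[
\dot E_j=-8(E_j-1)+O(\alpha^2)+O(\sigma).
\]
Hence $|E_j-1|\le\alpha/2$ in the stated range, and a continuity argument justifies our assumption. This cancellation keeps errors from growing from cell to cell.

Every gate has $g_n\le5/4$ at all times. When a successor of $n$ fires, it stays active for at least a time $T_1$. After a time $T_0/2$, it forces $g_n\le-1$. So $I_n\le\alpha/2$ when $n$ becomes settled, $I_n$ stays below $\alpha$ up to time $T_1$ after the deactivation, and at that time
\begin{equation}\label{eq:dead}
|z_n|\le2e^{-(T_1-T_0)}+C\sigma .
\end{equation}

\emph{Step 2: inactive species.} The rate $g_n$ is always bounded. It is within $1/4$ of $g_n(\cA)$ whenever all species occurring in it are settled. By (A), each species changes its status at most twice in any interval of length $T_1$. For large $T_1$, we conclude that
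\[
\int_{\tau_1}^{\tau_2}g_n\dd\tau\le C_2-\tfrac32(\tau_2-\tau_1)\qquad\text{if $n$ is blocked on }[\tau_1,\tau_2],
\]
with $C_2$ independent of $T_1$. We also have $\frac{\mathrm d}{\mathrm d\tau}|z_n|\le g_n|z_n|+C\sigma$.

Suppose that $n$ is blocked or has been pending for less than $T_1$. If $n$ has never been active, then $|z_n|\le C(T_1)\sigma<\sqrt\alpha$. Otherwise $n$ is a gate. At least four further gates must fire in its cell between its deactivation and its becoming pending again, so it is blocked for at least $4T_1$. The decay over the last $3T_1$ of this time outweighs the subsequent growth by at most $e^{5T_1/4}$. With \eqref{eq:dead}, we obtain
\[
|z_n|\le2e^{C_2}e^{-(T_1-T_0)}+C(T_1)\sigma<\sqrt\alpha .
\]
This proves (A).

\emph{Step 3: pending species fire.} Let $n$ lie in a cell $j\ge0$, and exclude $K_j^*$, which is never pending. Define its seed by
\[
(\sigma_n,w):=(\sigma,\ii z_{n'}z_{n''})\ \text{ for a gate},\qquad(\sigma_n,w):=(\sigma^2,\ii z_{n-D})\ \text{ otherwise}.
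\]
The factors of $w$ are non-gates. Once they are active and settled, they remain so. Then $|w|\ge3/4$, and the argument of $w$ changes at a rate $O(\sigma^2)$, because the growth rates are real. For $\xi:=\RE(z_n\bar w)/|w|$, we obtain
\begin{equation}\label{eq:xi}
\dot\xi\ge g_n\xi+\sigma_n/2 .
\end{equation}
For a gate, this holds because all other terms are $O(\sigma^2)$. For a non-gate, it holds until $n$ fires: both $n$ and $n+D$ are inactive, so the other terms are $O(\sigma^2\sqrt\alpha+\sigma^3)$. Since $g_n$ is bounded, an inequality $\xi\ge c_0\sigma_n$ with small $c_0>0$ persists once it holds.

If the factors of $w$ belong to $\cA_0$, then $\xi(1)\ge-O(\sigma^3)$, so $\xi(2)\ge c_0\sigma_n$. Otherwise they lie in cells with index at most $j-2$, and they settle at least a time $T_1-T_0$ before $K_{j-1}$ fires. Until $K_{j-1}$ fires, we have $g_n\le-1$ and hence $|z_n|\le C\sigma_n$. So \eqref{eq:xi} yields $\xi\ge c_0\sigma_n$ before $n$ becomes pending.

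When $n$ has been pending for a time $T_0$, we have $g_n\ge1/2$ by Lemma \ref{lem:bool}. By \eqref{eq:xi}, it fires within a time $T_0+C\log(1/\sigma)$.

\emph{Step 4: conclusion.} Let $j_*$ be the largest $j$ for which $P_j$ is active. By Step 3 and Lemma \ref{lem:bool}(iii), all cells complete step $k$ by the time $1+k/c$, for some $c>0$. By (A), no cell reaches step $k$ before the time $kT_1$. This gives the bounds on $j_*$. The remaining claims follow from Steps 1 and 2.
\end{proof}

\section{Propagation in the original system}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $a\in(0,1)$ and a growing automaton be given. Then there are smooth periodic coefficients $\beta$ and $b\ge1$ and constants $c,C,\vartheta_0>0$ with the following properties.

(i) All solutions of \eqref{FHN} with small data in $\mathrm C_0(\rr)^2$ tend to zero uniformly.

(ii) For every initial word, there is a smooth, compactly supported stimulus that drives the rest state to some $(u_0,v_0)\in\mathrm C_0(\rr)^2$. It is assembled from finitely many fixed pieces by a local rule applied to the word. Every solution of \eqref{FHN} starting near $(u_0,v_0)$ is global and bounded. For each $\vartheta\in(0,\vartheta_0]$, it satisfies
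\begin{equation}\label{eq:X}
L\,e(\lfloor ct\rfloor)-C_\vartheta\le X_\vartheta(t)\le L\,e(\lfloor Ct\rfloor)+C_\vartheta
\end{equation}
for all large $t$ and some constant $C_\vartheta$, which may depend on the solution.
\end{theorem}

\begin{proof}
\emph{Step 1: the stimulus.} Take $\alpha$ and $\sigma$ from Theorem \ref{thm:lattice}, and let $\theta\ll\sigma^3$. Choose a smooth function $\zeta:\rr\to[0,1]$ with $\zeta=0$ for $\tau\le0$ and $\zeta=1$ for $\tau\ge1/2$. Let $\iota_n$ be the residual of $\zeta(\tau)z^0$ in \eqref{LS}, cut off smoothly on $[1-\theta,1]$. Its $\mathrm C^1$-norm has a bound $M_0$ that is independent of $d$, $D$, and the word. In cell $j$, it depends only on the part of $\cA_0$ within distance $D$. We take the coefficients from Theorem \ref{thm:justify}.

Let $u$ vanish for $t\le0$ and be driven by this stimulus, and let $(u_0,v_0)$ be the state at $\tau=1$. A perturbation of this state adds to \eqref{eq:int} a term $p$ bounded by a multiple of its supremum norm. We admit all perturbations with $\|p\|\le\eps_0$ that are also so small that the jump of $u$ is below $M\eta/4$.

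As long as the solution has size $1$, Theorem \ref{thm:justify} applies. Gr\"onwall's lemma gives $|\hat z_n-\zeta z^0_n|\le C\theta\le\sigma^3$ for $\tau\le1$, and Theorem \ref{thm:lattice} applies afterwards. Thus $|z_n|\le2+\theta<3$ for all species, and the other bounds improve as well. By continuity, the solution is global and has size $1$ for all times. We now reset $t=0$ at the end of the stimulus.

\emph{Step 2: the lower bound.} Let $n=P_j$ with $j=j_*-1$. Then $|W_n|\ge\eta/2$. Choose $T_2$ with $M\int_{T_2}^\infty|h_n|\dd t\le1/4$. By \eqref{eq:amp},
\[
\sup_{t-T_2\le t'\le t}|u(x_j,t')|\ge\frac{\eta}{4\|h_n\|_{\mathrm L^1}} .
\]
The right-hand side does not depend on $j$. With $\vartheta_0$ equal to half of it, the first inequality in \eqref{eq:X} follows.

\emph{Step 3: a Liouville property.} Let $u$ solve \eqref{eq:int} on $\rr\times(-\infty,0]$ with $\Psi=p=0$. Assume that it has size $\mu\le1$ and that $|z_n|\le2\sqrt\alpha$ for all species. Then $g_n(\hat z)\le-1$, and hence
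\[
\sup_n\|\hat z_n\|\le(\sigma+2\sigma^2)\sup_n\|\hat z_n\|+\theta\mu .
\]
So $\|z_n\|\le3\theta\mu$. Together with the last assertion of Theorem \ref{thm:justify}, this shows that $u$ has size $\mu/2$. Iterating, we find $u=0$.

\emph{Step 4: the upper bound.} Suppose that $|u(y_k,t_k)|\ge\vartheta$, where $y_k$ lies ahead of the front $Lj_*$ at time $t_k$ by a distance that tends to infinity. On bounded time intervals, $u$ decays uniformly as $|x|\to\infty$, so $t_k\to\infty$. We shift the solution by $t_k$ in time and by the multiple of the period closest to $y_k$ in space. By parabolic regularity, a subsequence converges locally uniformly to a non-zero solution of \eqref{eq:int} with $\Psi=p=0$. Since $j_*$ is non-decreasing, this limit satisfies the assumptions of Step 3, which is a contradiction. The second inequality in \eqref{eq:X} follows.

For (i), we repeat the argument without a stimulus. Then $g_n\le-1$ keeps all intensities below $\alpha$, and Step 3 shows that $u\to0$ uniformly. Hence also $v\to0$.
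\end{proof}

\begin{rem}
A small change of $\beta$ and $b$ in the supremum norm, with the same period, adds to \eqref{eq:int} a term $p$ with $\|p\|\le\eps_0\|u\|/(M\eta)$. The proof tolerates such terms. So the phenomena below occur for an open set of coefficients with that period, including trigonometric polynomials.
\end{rem}

\subsection{No spreading speed}

A \emph{timer} on a marked segment of length $\ell$ is a particle that shuttles between its ends and ticks off one cell per round trip. It finishes after a number of steps comparable to $\ell^2$. Consider the automaton that repeats the following cycle, starting from a word of length $\ell\ge3$.
\begin{enumerate}
\item Mark the current word and run the timer on it once, without growing.
\item Send a signal to the right end, which from then on advances by one cell every two steps. Run the timer again on the marked segment.
\item Send a particle to the right at unit speed. It overtakes the right end after $O(\ell^2)$ steps and stops the growth. Then erase the marks.
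\end{enumerate}
The cycle takes $O(\ell^2)$ steps and ends with a length comparable to $\ell^2$. So $e(k)/k=O(1/\ell)$ at the end of stage 1, while $e(k)/k$ is bounded away from zero at the end of the cycle. By \eqref{eq:X}, relation \eqref{eq:nospeed} holds on an open set of initial data. Compactly supported functions are dense in $\mathrm C_0(\rr)$, so this set contains compactly supported data.

\subsection{Sublinear spreading}

A particle that shuttles across the word and appends one cell per round trip gives $e(k)\asymp\sqrt k$. A binary counter gives $e(k)\asymp\log k$. The corresponding solutions spread without bound, with $X_\vartheta(t)\asymp\sqrt t$ and $X_\vartheta(t)\asymp\log t$, respectively.

\subsection{Undecidability of propagation failure}

Take a universal Turing machine with a one-sided tape. A growing automaton can simulate it by storing the head and its state in the tape letters, as in \cite{Smi71}. Let the automaton append one cell after each simulated step and freeze when the machine halts. Then $e(k)$ is bounded exactly if the machine halts on the initial word. Theorem \ref{thm:main} yields one fixed medium and an effectively indexed family of stimuli for which it is undecidable whether $X_\vartheta$ stays bounded.

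\appendix
\section{Auxiliary estimates}

The kernel of $\cG$ is $G(x,t)=(4\pi t)^{-1/2}e^{-x^2/(4t)-at}$. It is positive, $G_x$ has a fixed sign for each $x$, and $2\sqrt a\int_0^\infty G\dd t=\varphi_0$. Hence
\begin{equation}\label{eq:A1}
|\cG_\xi F|\le\varphi_\xi\|F\|,\qquad|\partial_x\cG_\xi F|\le\sqrt a\,\varphi_\xi\|F\|,\qquad\|\cG q\|+\|\partial_x\cG q\|\le C\|q\| .
\end{equation}
Differentiating the integral of $G$ with respect to $a$ gives $\int_0^\infty tG\dd t\le C\varphi_0^{1/2}$. Therefore,
\begin{equation}\label{eq:A2}
|\cG_\xi F-\varphi_\xi F|\le C\varphi_\xi^{1/2}\|F'\|,\qquad\|\cG q-(a-\partial_x^2)^{-1}q\|\le C\|q_t\| .
\end{equation}

\begin{lemma}\label{lem:avg}
Let $\dot y=H(\tau)+\sum_k\Theta_k(\tau)e^{\ii\Omega_k\tau/\delta}$, where $\Omega_k\in\rr$, $|\Omega_k|\ge\Omega_0>0$, and $\sum_k(\|\Theta_k\|+\|\dot\Theta_k\|)\le\Lambda$. Then there is a function $\hat y$ with $|\hat y-y|+|\dot{\hat y}-H|\le\delta\Lambda/\Omega_0$.
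\end{lemma}

\begin{proof}
Take $\hat y:=y-\delta\sum_k\Theta_ke^{\ii\Omega_k\tau/\delta}/(\ii\Omega_k)$ and differentiate.
\end{proof}

\end{document}
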